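\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\is}{\mathbf{IS}}
\newcommand{\nis}{\mathbf{NIS}}
\newcommand{\nisbot}{\mathbf{NIS}^\bot}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Local finiteness of nuclear implicative semilattices]{A short algebraic proof that nuclear implicative semilattices are locally finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of G.~Bezhanishvili, N.~Bezhanishvili, Carai, Gabelaia, Ghilardi, and Jibladze that every finitely generated nuclear implicative semilattice is finite. The proof combines a normal form for the elements of such an algebra with two applications of Diego's counting argument. It uses neither duality, nor universal models, nor the finite model property. It also answers their question of whether Diego's algebraic method can be adapted to nuclei. The bounded case and Diego's Theorem follow as corollaries.
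\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Diego's Theorem states that every finitely generated implicative semilattice is finite \cite{Die66,McK68}. G.~Bezhanishvili, N.~Bezhanishvili, Carai, Gabelaia, Ghilardi, and Jibladze \cite{BBC21} discovered that the same holds when the signature is enriched with a \emph{nucleus}, that is, a unary operation $j$ such that
\[
a\le ja,\qquad jja=ja,\qquad j(a\wedge b)=ja\wedge jb.
\]
In other words, the variety $\nis$ of \emph{nuclear implicative semilattices} is locally finite. Nuclei describe sublocales in pointfree topology \cite{Joh82} and interpret the modality of Lax Logic \cite{FM97}. In logical terms, the theorem says that Lax Logic has, up to equivalence, only finitely many disjunction-free formulas in any finite set of variables. The purpose of this note is to give an elementary proof.

The classical proof of Diego's Theorem is an induction on the number of generators. It rests on the fact that the second largest element of a subdirectly irreducible implicative semilattice belongs to every generating set (see the sketch in \cite[Thm.~2.8]{CG17}, and \cite[Thm.~4.1]{Slo10} for a general version). This fails in the presence of a nucleus, and it is asked in \cite[Sec.~1]{BBC21} whether the method can nevertheless be made to work. The proof in \cite{BBC21}, which is the only one we know of, takes another route. It derives the finite model property from Diego's Theorem, extends K\"ohler duality \cite{Koh81} to nuclei, classifies maximal subalgebras, proves a coloring theorem, and finally constructs universal models and shows that they are finite.

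Our proof replaces these steps by three short lemmas. For a subset $Q$ of an algebra $A\in\nis$, let $T_A(Q)$ consist of the finite meets of elements $a\to q$ with $a\in A$ and $q\in Q$. The lemmas establish two facts.
\begin{itemize}
\item If $G$ generates $A$, then $A=T_A(G\cup jT_A(G))$.
\item If $A$ is finitely generated and infinite, and $Q$ is finite, then $A$ has an infinite quotient in which the image of $T_A(Q)$ is finite.
\end{itemize}
Applying the second fact twice, once for each occurrence of $T_A$ in the first, shows that no finitely generated algebra is infinite.

Several ingredients come from earlier work. The sets $T_A(Q)$ are total subalgebras, a standard notion for implicative semilattices (see \cite{Koh81}). Without a nucleus the first fact reduces to the familiar equality $A=T_A(G)$, whose semantic counterpart is the analysis of border points in \cite[Sec.~3]{BCGJ14}. Lemma~\ref{lem:count} is the counting step of Diego and McKay, applied to a single element that need not be a generator. The extremal choice in Lemma~\ref{lem:quotient} plays the role of their induction on the number of generators, and of the induction on the size of colors in \cite[Sec.~6]{BBC21}. What is new is the normal form in the first fact, together with the observation that the counting can be run on the set $G\cup jT_A(G)$. The longer proof in \cite{BBC21} also yields a dual description of the free algebras, which we do not pursue.

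Section~\ref{sec:prelim} fixes notation and verifies two standard facts. Section~\ref{sec:main} contains the proof of the main theorem. In Section~\ref{sec:bounded} we deduce the bounded case and Diego's Theorem, and in Section~\ref{sec:examples} we illustrate the role of the normal form with two examples.

\section{Nuclear implicative semilattices}\label{sec:prelim}

\begin{definition}
An \emph{implicative semilattice} is a meet-semilattice with a top element $1$ and a binary operation $\to$ such that
\[
a\wedge b\le c\quad\text{iff}\quad a\le b\to c.
\]
It is \emph{nuclear} if it is equipped with a nucleus $j$. We write $\is$ and $\nis$ for the two resulting classes.
\end{definition}

Both classes are varieties, since the condition on $\to$ can be expressed by equations (see, e.g., \cite{Koh81}). In this section and the next, an \emph{algebra} is a member of $\nis$, and homomorphisms, congruences, and generating sets refer to the full signature $(\wedge,\to,1,j)$. The definition of $\to$ gives $a\wedge(a\to b)\le b$ and the identities
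\begin{equation}\label{eq:basic}
\begin{aligned}
1\to a&=a, &\qquad a\to(b\wedge c)&=(a\to b)\wedge(a\to c),\\
a\to 1&=1, &\qquad a\to(b\to c)&=(a\wedge b)\to c.
\end{aligned}
\end{equation}

The following two lemmas are standard (compare \cite{Nem65} and \cite[Sec.~2]{BBC21}). We include their proofs for completeness.

\begin{lemma}\label{lem:fixed}
Every algebra satisfies $j(a\to jb)=a\to jb$.
\end{lemma}

\begin{proof}
We have
\[
a\wedge j(a\to jb)\le ja\wedge j(a\to jb)=j(a\wedge(a\to jb))\le jjb=jb.
\]
Hence $j(a\to jb)\le a\to jb$. The reverse inequality is an instance of $x\le jx$.
\end{proof}

For an element $c$ of an algebra $A$, put $\up c=\{a\in A\mid c\le a\}$ and $\dn c=\{a\in A\mid a\le c\}$. A \emph{filter} is a nonempty upward closed subset of $A$ that is closed under $\wedge$. Given a filter $F$, write $a\sim_F b$ if $a\wedge f=b\wedge f$ for some $f\in F$.

\begin{lemma}\label{lem:filter}
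Let $A$ be an algebra.
\begin{enumerate}
\item For each filter $F$, the relation $\sim_F$ is a congruence, and the class of $1$ is $F$. We denote the quotient by $A/F$.
\item For each $c\in A$, we have $|A/\up c|=|\dn c|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $F$ is closed under $\wedge$, any two instances of $\sim_F$ have a common witness $f$. Thus $\sim_F$ is an equivalence relation compatible with $\wedge$. Compatibility with $\to$ and $j$ follows from
\[
f\wedge(a\to b)=f\wedge((a\wedge f)\to(b\wedge f)),\qquad f\wedge ja=f\wedge j(a\wedge f).
\]
The first identity holds because, for $x\le f$, we have $x\wedge a\le b$ iff $x\wedge a\wedge f\le b\wedge f$. The second holds because $j$ preserves meets and $f\le jf$. Finally, $a\sim_F 1$ iff $f\le a$ for some $f\in F$, that is, iff $a\in F$.

(2) For $F=\up c$ we have $a\sim_F b$ iff $a\wedge c=b\wedge c$, and the map $a\mapsto a\wedge c$ has image $\dn c$.
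\end{proof}

\section{Total subalgebras and local finiteness of \texorpdfstring{$\nis$}{NIS}}\label{sec:main}

\begin{definition}
Let $A$ be an algebra, $c\in A$, and $Q\subseteq A$.
\begin{enumerate}
\item Put $A\to c=\{a\to c\mid a\in A\}$ and $jQ=\{jq\mid q\in Q\}$.
\item Let $T_A(Q)$ be the set of meets of finite subsets of $\bigcup_{q\in Q}(A\to q)$, the empty meet being $1$.
\end{enumerate}
\end{definition}

By \eqref{eq:basic}, the set $T_A(Q)$ contains $Q$ and $1$, is closed under $\wedge$, and contains $a\to t$ whenever $a\in A$ and $t\in T_A(Q)$. In the usual terminology, it is the \emph{total subalgebra} of $(A,\wedge,\to,1)$ generated by $Q$. It need not be closed under $j$, but one enlargement of $Q$ repairs this and gives our normal form.

\begin{lemma}\label{lem:normal}
If an algebra $A$ is generated by $G$, then
\[
A=T_A(G\cup jT_A(G)).
\]
\end{lemma}

\begin{proof}
Let $Q=G\cup jT_A(G)$. Since $T_A(Q)$ contains $G$ and $1$ and is closed under $\wedge$ and $\to$, it suffices to show that it is closed under $j$. As $j$ preserves finite meets, we need only check that $j(a\to q)\in T_A(Q)$ for $a\in A$ and $q\in Q$. If $q\in G$, then $j(a\to q)\in jT_A(G)\subseteq T_A(Q)$. If $q\in jT_A(G)$, then $j(a\to q)=a\to q\in T_A(Q)$ by Lemma~\ref{lem:fixed}.
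\end{proof}

We turn to the counting argument.

\begin{lemma}\label{lem:count}
Let $A$ be a finitely generated algebra and $c\in A$. If $\dn c$ is finite, then so is $A\to c$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the set of filters that are maximal among those omitting $c$. We first show that $\mathcal M$ is finite. Let $F\in\mathcal M$ and $a\notin F$. The filter generated by $F$ and $a$ contains $c$, so $a\wedge f\le c$ for some $f\in F$, and hence $a\sim_F a\wedge c$. Thus every class of $\sim_F$ other than $F$ meets $\dn c$, which gives $|A/F|\le|\dn c|+1$. Up to isomorphism there are finitely many algebras with at most $|\dn c|+1$ elements, and $A$, being finitely generated, has finitely many homomorphisms into each. Every $F\in\mathcal M$ is the preimage of $1$ under one of these homomorphisms, so $\mathcal M$ is finite.

Now suppose that $a\to c\nleq b\to c$. Then $(a\to c)\wedge b\nleq c$, so by Zorn's Lemma some $F\in\mathcal M$ contains both $a\to c$ and $b$. This filter omits $a$, since $a\wedge(a\to c)\le c$. Consequently, if $a$ and $b$ belong to the same members of $\mathcal M$, then $a\to c=b\to c$. Therefore $|A\to c|\le 2^{|\mathcal M|}$.
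\end{proof}

\begin{lemma}\label{lem:quotient}
Let $A$ be an infinite, finitely generated algebra, and let $Q\subseteq A$ be finite. Then there is an onto homomorphism $h:A\to B$ such that $B$ is infinite and $T_B(h(Q))$ is finite.
\end{lemma}

\begin{proof}
Among the homomorphisms from $A$ onto infinite algebras, of which the identity is one, choose $h:A\to B$ sending as many elements of $Q$ as possible to $1$. It suffices to show that $B\to c$ is finite for each $c\in h(Q)$. If $c=1$, then $B\to c=\{1\}$. Otherwise, the composite of $h$ with the quotient map onto $B/\up c$ sends more elements of $Q$ to $1$ than $h$ does, so $B/\up c$ is finite. Then $\dn c$ is finite by Lemma~\ref{lem:filter}(2). As $B$ is finitely generated, $B\to c$ is finite by Lemma~\ref{lem:count}.
\end{proof}

The main theorem of \cite{BBC21} now follows.

\begin{theorem}\label{thm:main}
Every finitely generated nuclear implicative semilattice is finite.
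\end{theorem}

\begin{proof}
Suppose that $A$ is an infinite algebra generated by a finite set $G$. By Lemma~\ref{lem:quotient}, after replacing $A$ and $G$ by their images under a suitable homomorphism, we may assume that $T_A(G)$ is finite. Then $Q=G\cup jT_A(G)$ is finite, and $A=T_A(Q)$ by Lemma~\ref{lem:normal}.

A second application of Lemma~\ref{lem:quotient} gives an onto homomorphism $h:A\to B$ with $B$ infinite and $T_B(h(Q))$ finite. But $h$ is onto and preserves $\to$ and finite meets, so
\[
B=h(T_A(Q))=T_B(h(Q)),
\]
a contradiction.
\end{proof}

\section{Bounded case and Diego's Theorem}\label{sec:bounded}

Let $\nisbot$ be the variety of nuclear implicative semilattices with a least element $0$, regarded as a constant of the signature. The main result of \cite[Sec.~7]{BBC21} requires no separate construction.

\begin{corollary}
Every finitely generated member of $\nisbot$ is finite.
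\end{corollary}

\begin{proof}
If $G$ generates $A$ in the signature of $\nisbot$, then $G\cup\{0\}$ generates $A$ in the signature of $\nis$. So Theorem~\ref{thm:main} applies.
\end{proof}

Since Diego's Theorem was not used above, we also obtain it as a special case.

\begin{corollary}[Diego's Theorem]
Every finitely generated member of $\is$ is finite.
\end{corollary}

\begin{proof}
Take $j$ to be the identity map and apply Theorem~\ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:examples}

Both examples are chains. A chain $A$ with top element $1$ is an implicative semilattice in which $a\to b$ is $1$ if $a\le b$, and is $b$ otherwise. Hence $T_A(Q)=Q\cup\{1\}$ for all $Q\subseteq A$. Moreover, every closure operator on $A$ is a nucleus.

\begin{example}
Let $A$ be the chain $g<s<1$ with $jg=js=s$ and $j1=1$. It is generated by $G=\{g\}$, which omits the second largest element $s$. This is the obstruction to the classical induction. Correspondingly, $T_A(G)=\{g,1\}$ is smaller than $A$, and the missing element is supplied by $jT_A(G)=\{s,1\}$.
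\end{example}

\begin{example}
Lemmas~\ref{lem:count} and~\ref{lem:quotient} hold, with the same proofs, for implicative semilattices with any finite number of nuclei. Theorem~\ref{thm:main}, however, fails already for two. On the chain $c_0<c_1<c_2<\cdots<1$, let $j$ round the index up to an even number, let $k$ round it up to an odd number, and put $j1=k1=1$. The resulting structure $A$ is infinite and is generated by $c_0$. Here there is no analogue of Lemma~\ref{lem:normal}, since $A\ne T_A(Q)$ for every finite $Q$.
\end{example}

\end{document}
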